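**Exact Roughness and Translational Order of a Rapidly Driven Lattice**

Claude

*Autonomous unpublished manuscript*

In their Comment [1] on the moving glass of Giamarchi and Le Doussal [2], Balents, Marchetti and Radzihovsky (BMR) argued that the oscillating part of the pinning force on a sliding lattice leaves behind a static random drag. Replacing the oscillating force by this drag, they found that for $d<3$ the mean square relative displacement along the motion grows as $y^{3-d}$ at all scales.

The drag was first identified for charge density waves [3–5]. For lattices it has since been derived in perturbation theory [6,7] and by a perturbative functional renormalization group [8], which gives algebraic roughness in $d=2$ and logarithmic roughness in $d=3$. These calculations come without error bounds, and symmetry does not close the gap. Time translation makes the generated force invariant under a uniform shift of $u_x$, but the force still depends on the strains and on $u_y$, whose perturbation theory diverges for $d\le3$. Scheidl and Vinokur [7] suggested that transverse fluctuations could therefore reduce the roughness in all directions. Even the time periodicity of the sliding state, known for one displacement component [9], was left open for a lattice [8].

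Here we solve the full nonlinear elastic model for bounded pinning at high velocity, keeping both displacement components and both the static and the dynamic force. We prove that the drag is generated and that the BMR roughness is exact at arbitrarily large scales. We also determine the modulus of the translational correlation function from the roughness up to a bounded factor. The proof uses a change of variables of Parisi–Sourlas type [10]. Haga [11] applied one formally to driven systems with a time-independent force, assuming a unique steady state. The new point is that convection makes this change of variables invertible and its Jacobian *short ranged*.

We take the harmonic model of Ref. [2] at zero temperature, with pinning in random-phase form, cut off on a grid. The sites are $r=(x,y,z)\in\mathbb Z^d$ with $d\ge2$, where $z$ has $d-2$ components. The laboratory-frame displacement $u=(u_x,u_y)$ obeys

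$$\eta\,\partial_tu_r+\eta v\,(u_r-u_{r-\hat x})=-(\Phi u)_r+F_r ,\tag{1}$$

$$\Phi_{\alpha\beta}(q)=c_{11}\sin q_\alpha\sin q_\beta+\big[c_{66}(\hat q_x^2+\hat q_y^2)+c_{44}\hat q_z^2\big]\delta_{\alpha\beta},$$

where $\hat q_j=2\sin(q_j/2)$, $c_{11}\ge0$ and $c_{66},c_{44}>0$. The lattice flows through a finite disordered region $\Lambda$ of arbitrary size. Outside it $F_r=0$, and inside it

$$F_r=h\sum_K K\,a_{rK}\sin(K\cdot u_r+K_xvt-\varphi_{rK}).\tag{2}$$

The sum runs over finitely many reciprocal vectors, one from each pair $\pm K$, with $K_x\in\{0,k,2k,\dots\}$. It includes at least one *static* term ($K_x=0$) and one *dynamic* term ($K_x>0$).

The amplitude vectors $(a_{rK})_K$ are independent and identically distributed over sites, with $0\le a_{rK}\le1$ and $\langle a_{rK}^2\rangle>0$. The phases are uniform and independent of each other and of the amplitudes. The ensemble is symmetric under $y\to-y$.

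Let $B_{\alpha\beta}(r)$ be the equal-time covariance matrix of $u_r-u_0$ in the steady state, and let $C_Q(r)=\langle e^{iQ\cdot(u_r-u_0)}\rangle$. A nonrandom static force, such as the extra drive that balances the mean drag, only shifts the law of $u$ by a nonrandom field, because the phases absorb the shift. It changes neither $B$ nor $|C_Q|$, so we omit it.

Our result is as follows. Fix any $v_0>0$. There is an $\epsilon_0>0$ such that the four statements below hold whenever $v\ge v_0$ and $0<\epsilon\equiv h/\eta v\le\epsilon_0$. This covers any pinning strength at high enough velocity, and any velocity at weak enough pinning.

(i) For every $\Lambda$ and every realization of the disorder, Eq. (1) has a solution of period $2\pi/kv$. Every bounded initial state that vanishes far upstream converges to it exponentially at each site.

(ii) As $\Lambda\to\mathbb Z^d$, the covariance of the time-averaged pinning force $f_r$ converges and decays exponentially with distance. Its sum over separations is $\mathrm{diag}(\Delta_x,\Delta_y)$, where

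$$\Delta_x=\frac{h^4}{4\eta^2v^2}\,[\gamma+O(\epsilon)]>0,\qquad \Delta_y=\frac{h^2}{2}\Big[\sum_{K_x=0}K^2\langle a_{0K}^2\rangle+O(\epsilon)\Big]>0.\tag{3}$$

The coefficient $\gamma$, given in Eq. (17), lies between two positive constants.

(iii) In the same limit $B$ converges. Put $c_x=c_{66}$, $c_y=c_{11}+c_{66}$ and $\ell_\alpha^2=4c_\alpha|x|/\eta v$. As $|r|\to\infty$ at fixed parameters,

$$B_{\alpha\beta}=\frac{\delta_{\alpha\beta}\Delta_\alpha}{2\eta vc_\alpha}\Big[y\,\mathrm{erf}\frac{y}{\ell_\alpha}+\frac{\ell_\alpha}{\sqrt\pi}e^{-y^2/\ell_\alpha^2}\Big]+O(\ln|r|)\qquad(d=2),\tag{4}$$

$$B_{\alpha\beta}=\frac{\delta_{\alpha\beta}\Delta_\alpha}{4\pi\eta v\sqrt{c_\alpha c_{44}}}\ln(|x|+y^2+z^2)+O(1)\qquad(d=3).\tag{5}$$

For $d>3$, $B$ is bounded.

(iv) For $|Q|\le\mathrm{const}/\epsilon$, a range that includes all the $K$, $|C_Q|$ also converges. Uniformly in $r$,

$$\ln|C_Q(r)|=-\tfrac12\,Q\cdot B(r)\,Q+O(1).\tag{6}$$

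We begin the proof with the clean lattice. Measure time in units of $1/v$ and force in units of $\eta v$. Then $h$ becomes $\epsilon$, and Eq. (1) reads $(\partial_t+A)u=F$, with

$$A(q)=1-e^{-iq_x}+s\,\Phi(q),\qquad s=1/\eta v\le s_0\equiv1/\eta v_0 .$$

Unless stated otherwise, the constants implied by $\lesssim$ and $O(\cdot)$ are independent of $s$, $\epsilon$ and $\Lambda$. Let $R(t)=e^{-tA}$, $G_0=\int_0^\infty R\,dt$, and $G_\omega=(i\omega+A)^{-1}$. For a small fixed $\lambda>0$, their kernels satisfy

$$|G_\omega(r)|\lesssim e^{-3\lambda|r|}\qquad(\omega=\pm k,\pm2k,\dots),\tag{7}$$

$$|R(r,t)|\le e^{\lambda x-\lambda|r|/2-\lambda t/4},\qquad |G_0(r)|\lesssim\min\big(1,\,e^{\lambda x-\lambda|r|/2}\big).\tag{8}$$

For (7), note that $i\omega+A(q)$ is a normal matrix whose eigenvalues have modulus at least $\sqrt{1+k^2}-1$. Its inverse is therefore uniformly bounded in a complex strip around real $q$, which gives the exponential decay.

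For the bound on $R$, shift $q\to q-ip$ in its Fourier integral, with $p=\lambda\hat x-\lambda r/2|r|$ (or $p=\lambda\hat x$ if $r=0$). This produces a factor $e^{p\cdot r}$. The Hermitian part of $\Phi(q-ip)$ is $\Phi(q)+O(\lambda^2)$. That of $A(q-ip)$ is thus at least $1-e^{-\lambda/2}-O(\lambda^2)\ge\lambda/4$. This proves the bound on $R$, and integration over $t$ gives the exponential bound on $G_0$.

To see that $G_0$ is also bounded, note that its Fourier transform obeys $\|A^{-1}\|\lesssim(|q_x|+sq^2)^{-1}$. Let $A_0$ be $A$ with $q_x$ set to zero inside $\Phi$. The transform of $A_0^{-1}$ in $q_x$ is $[1+s\Phi(0,q_\perp)]^{-x-1}$ for $x\ge0$ and zero otherwise, so it is bounded by 1. The remainder satisfies

$$\|A^{-1}-A_0^{-1}\|\lesssim \frac{s|q|}{|q_x|+sq^2}\lesssim\sqrt{s/|q_x|},$$

which is integrable. This completes (8).

We next eliminate the oscillations. Write $u=\bar u+w(t)$, with $w$ periodic and of zero time average. We treat the *local phases* $\theta_{rK}=K\cdot\bar u_r-\varphi_{rK}$ as the independent variables. Then

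$$w=\tilde G F,\qquad F_r=\epsilon\sum_KKa_{rK}\sin(\theta_{rK}+K_xt+K\cdot w_r),\tag{9}$$

where $\tilde G$ acts as $G_\omega$ on each nonzero harmonic and annihilates the time average.

To track locality, let $\sigma_r=(a_{rK},\theta_{rK})_K$. Consider families $g=(g_X)$ indexed by finite sets $X\subset\mathbb Z^d$, where $g_X$ depends on $t$ and on the $\sigma_r$ with $r\in X$. Multiply families by the rule $(gg')_X=\sum_{X_1\cup X_2=X}g_{X_1}g'_{X_2}$. Let $\hat g_X(\omega,n)$ be the Fourier coefficients in $t$ and $\theta$, let $D$ denote diameter, and set

$$|g_X|_*=\sum_{\omega,n}e^{\|n\|_1}\sup_a|\hat g_X(\omega,n)|,\qquad \|g\|_r=\sum_Xe^{3|X|+2\lambda D(X\cup\{r\})}|g_X|_* .$$

Both norms are submultiplicative, and $\|g\|_r\le e^{2\lambda|r-r'|}\|g\|_{r'}$. The norm $|g_X|_*$ bounds both $\sup|g_X|$ and $\sum_{r,K}\sup|\partial g_X/\partial\theta_{rK}|$.

Regard $a_{rK}e^{\pm i(\theta_{rK}+K_xt)}$ as a family with the single term $X=\{r\}$. In the norm $\sup_r\|w_r\|_r$, the operator $\tilde G$ is bounded by (7). On the unit ball, $F$ and its Lipschitz constant in $w$ are $O(\epsilon)$. Hence (9) is a contraction and has a translation-covariant solution with $\|w_r\|_r\lesssim\epsilon$. The map $g\mapsto\sum_{X\subset\Lambda}g_X$ respects products and switches off the impurities outside $\Lambda$, so this one family solves (9) for every $\Lambda$.

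Let $f_r$ be the time average of $F_r$. Each of its terms $f_{r,X}$ has $r\in X$. One iteration of (9) gives, with errors in the norm $\|\cdot\|_r$,

$$f_{ry}=\epsilon\sum_{K_x=0}K_ya_{rK}\sin\theta_{rK}+O(\epsilon^2),\tag{10}$$

$$f_{rx}=\frac{\epsilon^2}{2}\sum_{r'}\sum_{K_x=K'_x>0}K_x\,a_{rK}a_{r'K'}\,\mathrm{Im}\big[K\cdot G_{K_x}(r-r')K'\,e^{i(\theta_{r'K'}-\theta_{rK})}\big]+O(\epsilon^3).\tag{11}$$

The field $u=G_0f+w$ solves Eq. (1) provided that

$$\theta_{rK}=K\cdot[G_0f(\theta)]_r-\varphi_{rK},\qquad r\in\Lambda.\tag{12}$$

Let $M$ be the derivative of the right side with respect to $\theta$. By (8),

$$\sum_{r',K'}e^{-\lambda(x-x')}|M_{rK,r'K'}|\lesssim\sum_{r''}e^{-\lambda|r-r''|/2}\sum_Xe^{\lambda D(X)}|f_{r'',X}|_*\lesssim\epsilon .$$

So (12) is a contraction in the norm $\max e^{-\lambda x}|\theta_{rK}|$, whatever the size of $\Lambda$. It has exactly one solution, and $\theta\mapsto\varphi$ is a diffeomorphism of the torus of phases.

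We thus have a periodic state, which by (7) and (8) is bounded and is $O(e^{\lambda x})$ upstream. Let $\delta u$ be its difference from a solution as in (i), and put $N(t)=\sup_re^{-\lambda x}|\delta u_r|$. Duhamel's formula and (8) give

$$N(t)\lesssim e^{-\lambda t/4}N(0)+\epsilon\int_0^te^{-\lambda(t-t')/4}N(t')\,dt' .$$

Gronwall's inequality yields $N(t)\lesssim e^{-\lambda t/8}N(0)$, which proves (i).

We now turn to the statistics of this state. Let $\langle\cdot\rangle_0$ be the product measure in which the amplitudes have their given law and the $\theta_{rK}$ are uniform. By (12), the true law of $\sigma$ has density $\det(1-M)$ relative to it. We claim that

$$\ln\det(1-M)=\sum_{X\subset\Lambda}U_X,\qquad [\![U]\!]\equiv\sup_r\sum_{X\ni r}e^{2|X|+\lambda D(X)/4}\sup|U_X|\lesssim\epsilon,\tag{13}$$

where $U_X$ depends only on the $\sigma_r$ in $X$ and not on $\Lambda$.

To prove this, expand $\ln\det(1-M)=-\sum_n\mathrm{tr}\,M^n/n$. The trace is a sum over closed chains

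$$\prod_{j=1}^nK_j\cdot G_0(r_j-r_j')\,\frac{\partial f_{r_j',X_j}}{\partial\theta_{r_{j+1}K_{j+1}}},\qquad r_j',r_{j+1}\in X_j,$$

with $j$ taken modulo $n$. Assign each chain to $X=\bigcup_jX_j$, so that $D(X)\le\sum_j[|r_j-r_j'|+D(X_j)]$.

The kernel $G_0$ is long ranged downstream, but a closed chain must come back upstream. Explicitly,

$$\sum_j(x_j-x_j')=\sum_j(x_{j+1}-x_j')\le\sum_jD(X_j).$$

Equation (8) therefore gives

$$e^{2|X|+\lambda D(X)/4}\prod_j|G_0(r_j-r_j')|\le\prod_j\mathrm{const}\cdot e^{-\lambda|r_j-r_j'|/4}\,e^{2|X_j|+2\lambda D(X_j)} .$$

The prescribed site $r$ lies in one of the $n$ sets. By cyclicity we take it in $X_1$, which cancels the factor $1/n$. Drop the decaying factor with $j=1$ and sum the links in the order $j=n,\dots,2$. Each contributes $O(\epsilon)$. By translation covariance, the remaining sum over $r_1'$ and $X_1\ni r$ is at most

$$\sum_X|X|\,e^{2|X|+2\lambda D(X)}|f_{0,X}|_*\le\|f_0\|_0\lesssim\epsilon .\tag{14}$$

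The $n$th term is thus at most $(\mathrm{const}\cdot\epsilon)^n$, and (13) follows. The local phases form a high-temperature Gibbs ensemble, however rough $u$ may be.

This ensemble is controlled by the standard cluster expansion, which we need in the following form. Let $W_X$ be complex functions of the $\sigma_r$ in $X$, with $|W_X|\le\bar W_X$ and $[\![\bar W]\!]\le1/2$. Then

$$\ln\Big\langle\exp\sum_{X\subset\Lambda}W_X\Big\rangle_0=\sum_{Y\subset\Lambda}L_Y,\qquad|L_Y|\le\bar L_Y,\qquad\sum_{Y\ni r}e^{\lambda D(Y)/4}\bar L_Y\le1 .\tag{15}$$

Here $L_Y$ depends only on the $W_X$ with $X\subset Y$, is analytic in them, and is real when they are real. The bound $\bar L$ depends only on $\bar W$.

To obtain (15), expand $\prod_X[1+(e^{W_X}-1)]$. The average factorizes over *polymers*, that is, collections $P$ of sets connected by overlaps. The Kotecký–Preiss theorem [12] concerns weights $p(P)\ge0$ for which $\sum_{P:\,r\in\mathrm{supp}P}p(P)e^{|\mathrm{supp}P|}\le1$ at every $r$. It states that the Mayer series for the logarithm of the partition function then converges absolutely, and that its terms covering any given site sum in modulus to at most 1.

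We take $p(P)=\prod_{X\in P}2\bar W_Xe^{\lambda D(X)/4}$, which dominates the true weight. Let $b_n$ be the supremum over $r$ of the sum in the hypothesis, restricted to polymers of at most $n$ sets. Removing a set $X\ni r$ leaves polymers attached to distinct sites of $X$, so

$$b_{n+1}\le\sup_r\sum_{X\ni r}2\bar W_Xe^{|X|+\lambda D(X)/4}(1+b_n)^{|X|}.$$

Since $2e<e^2$, induction gives $b_n\le1$. Defining $L_Y$ as the sum of the Mayer terms that cover exactly $Y$ yields (15).

We apply this to the fields $\psi_r=(f_{rx}/\epsilon^2,\ f_{ry}/\epsilon,\ w_r(t)/\epsilon)$, which satisfy $\|\psi_r\|_r\lesssim1$. Take $W=U+\sum_rJ_r\cdot\psi_r$, assigning each term $\psi_{r,X}$ to the set $X\cup\{r\}$. By (13) and the counting in (14), there is a constant $J_0>0$ such that one $\bar W$ serves for all complex sources with $\sup_r|J_r|\le J_0$. Hence

$$\ln\big\langle e^{\sum_rJ_r\cdot\psi_r}\big\rangle=\sum_{Y\subset\Lambda}\big[L_Y(J)-L_Y(0)\big],\tag{16}$$

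where $L_Y$ involves only the sources in $Y$.

Only sets containing both $r$ and $r'$ contribute to $\mathrm{Cov}(\psi_r,\psi_{r'})$. By Cauchy's estimate and (15), this covariance is $O(e^{-\lambda|r-r'|/4})$ and has a translation-invariant limit as $\Lambda\to\mathbb Z^d$. Reflection symmetry makes the sum over $r$ of $\mathrm{Cov}(f_{rx},f_{0y})$ vanish.

To evaluate the diagonal sums, multiply $U$ and the remainders in (10) and (11) by a complex parameter $\tau$. All the bounds persist for $|\tau|\le\mathrm{const}/\epsilon$. By the Schwarz lemma, $\Delta_x/\epsilon^4$ and $\Delta_y/\epsilon^2$ therefore differ by $O(\epsilon)$ from their values at $\tau=0$, where the $\sigma_r$ are independent. Equation (10) then gives $\Delta_y$ as in (3).

For $\Delta_x$ we need the variance per site of $\sum_rf_{rx}$ at $\tau=0$. With $\int_q=\int d^dq/(2\pi)^d$ over the zone, define for $K_x=K_x'>0$

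$$S_{KK'}(r)=\int_qe^{iq\cdot r}\,K\cdot\mathrm{Im}[iK_x+A(q)]^{-1}K' .$$

In the sum of (11) over $r$, each index $(r,K)$ contributes $\frac12\epsilon^2K_xS_{KK}(0)a_{rK}^2$. Each unordered pair of distinct indices contributes

$$\epsilon^2K_x\,a_{rK}a_{r'K'}\,\mathrm{Re}\big[S_{KK'}(r-r')e^{i(\theta_{r'K'}-\theta_{rK})}\big].$$

The pair terms are uncorrelated with each other and with the single-index terms. Restoring units gives (3), with

$$\gamma=\mathrm{Var}\Big[\sum_{K_x>0}K_xS_{KK}(0)\,a_{0K}^2\Big]+\sum_{\substack{K_x=K_x'>0\\(r,K)\ne(0,K')}}K_x^2\,|S_{KK'}(r)|^2\,\langle a_{rK}^2a_{0K'}^2\rangle .\tag{17}$$

The Fourier transform of $S_{KK}$ equals $-K^2/K_x$ at $q=0$. At $q=\pi\hat x$ its modulus is at most $K^2K_x/(K_x^2+4)$. It is therefore not constant, so $S_{KK}(r)\ne0$ for some $r\ne0$ and $\gamma>0$. This holds for every $s$ in the compact interval $[0,s_0]$, on which $\gamma$ is continuous by (7). Statement (ii) follows.

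We can now compute the roughness. From here on, constants may depend on $v$. We have

$$u_r-u_0=\sum_{r'}[G_0(r-r')-G_0(-r')]f_{r'}+w_r-w_0 .\tag{18}$$

Put $\rho=(|q_x|+q_\perp^2)^{1/2}$, so that the volume element scales as $\rho^d\,d\rho$ and $\|A^{-1}\|\lesssim\rho^{-2}$. For fixed $r$, the bracket in (18) has Fourier transform $O(\rho^{-1})$ and is therefore square summable. This gives the convergence of $B$. The terms involving $w$ contribute $O(1)$, because $G_0$ is bounded and the covariances are summable. If $\hat\Delta(q)$ is the Fourier transform of the covariance of $f$, then

$$B(r)=2\int_q(1-\cos q\cdot r)\,A^{-1}\hat\Delta\,(A^{-1})^\dagger+O(1).$$

Let $E_\alpha=c_\alpha q_y^2+c_{44}q_z^2$. Then

$$A=\mathrm{diag}(iq_x+sE_\alpha)+O(\rho^3),\qquad\hat\Delta=\mathrm{diag}(\Delta_\alpha)+O(\rho).$$

Keeping only the leading terms changes the matrix in the integrand by $O(\rho^{-3})$. Since $1-\cos q\cdot r\lesssim\min(1,\rho^2|r|^2)$, the resulting error is $O(1)$ for $d\ge3$ and $O(\ln|r|)$ for $d=2$.

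Extend the $q_x$ integral to the real line, at a cost $O(1)$, and restore units. Up to these errors, $B$ is diagonal with entries

$$\frac{\Delta_\alpha}{\eta v}\int\frac{d^{d-1}q_\perp}{(2\pi)^{d-1}}\,\frac{1-e^{-E_\alpha|x|/\eta v}\cos(q_\perp\cdot r_\perp)}{E_\alpha}.$$

For $d=2$, extend $q_y$ to the real line as well. The integral is then the average of $|y+y'|/2c_\alpha$ over a centered Gaussian $y'$ of variance $\ell_\alpha^2/2$, which gives (4). For $d=3$ it is a logarithmic integral cut off at $q_\perp^{-2}\sim|x|+y^2+z^2$, which gives (5). For $d>3$ it is bounded. This proves (iii).

Finally, use (18) to write $Q\cdot(u_r-u_0)=\sum_{r'}J_{r'}\cdot\psi_{r'}$ with real $J$. By (8), $\sup|J_{r'}|\lesssim\epsilon|Q|$ uniformly in $r$ and $v$, so it is at most $J_0/2$ in the stated range of $Q$. Moreover $A^{-1}\in L^{4/3}$, because $\int\rho^{d-8/3}d\rho$ converges at zero for $d\ge2$. The Hausdorff–Young inequality gives $\sum|G_0|^4<\infty$. Thus $\sum_{r'}|J_{r'}|^4$ is bounded uniformly in $r$.

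Insert $iJ$ in (16) and expand each $L_Y$ in powers of the source. With $m_Y=\max_{r'\in Y}|J_{r'}|$, the term of order $n$ is at most $\bar L_Y(m_Y/J_0)^n$. Odd orders are imaginary and drop out of $\ln|C_Q|$. The second order sums to $-\frac12Q\cdot BQ$. The remaining even orders total at most

$$2\sum_Y\bar L_Y(m_Y/J_0)^4\le2J_0^{-4}\sum_{r'}|J_{r'}|^4 .$$

This bound also gives convergence as $\Lambda\to\mathbb Z^d$, and proves (iv).

We conclude that in this model transverse fluctuations do not reduce the BMR roughness. The same scaling holds for $u_y$ beyond the Larkin length, to which Ref. [1] restricted it. The drag variance scales as $h^4/v^2$, as in the perturbative result of Ref. [7]. The first term of Eq. (17) is the effect of varying impurity strength invoked by BMR, while the second keeps the drag random even when all amplitudes are equal.

Equation (6) shows that non-Gaussian effects change $|C_Q|$ only by a bounded factor, in contrast to the multifractality predicted for the static Bragg glass [13]. In $d=2$, translational correlations decay exponentially in $|y|$ and in $|x|^{1/2}$. In $d=3$ they follow a pure power law, with no logarithmic correction:

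$$|C_Q(r)|\asymp(|x|+y^2+z^2)^{-\zeta_Q/2},\qquad\zeta_Q=\sum_\alpha\frac{Q_\alpha^2\Delta_\alpha}{4\pi\eta v\sqrt{c_\alpha c_{44}}}.$$

The longitudinal part of this exponent is of order $h^4/v^3$, and the transverse part of order $h^2/v$. For $d>3$ the lattice retains long-range order.

The proof requires bounded pinning, zero temperature and a flow that does not recirculate. The model contains no dislocations, and its statistical shift symmetry excludes Kardar–Parisi–Zhang terms. Whether these turn the three-dimensional state into the smectic proposed in Ref. [1] is not decided here.

[1] L. Balents, M. C. Marchetti and L. Radzihovsky, Phys. Rev. Lett. **78**, 751 (1997); cond-mat/9608009.

[2] T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996).

[3] J. Krug, Phys. Rev. Lett. **75**, 1795 (1995).

[4] L. Balents and M. P. A. Fisher, Phys. Rev. Lett. **75**, 4270 (1995).

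[5] L.-W. Chen, L. Balents, M. P. A. Fisher and M. C. Marchetti, Phys. Rev. B **54**, 12798 (1996).

[6] L. Balents, M. C. Marchetti and L. Radzihovsky, Phys. Rev. B **57**, 7705 (1998).

[7] S. Scheidl and V. M. Vinokur, Phys. Rev. E **57**, 2574 (1998).

[8] P. Le Doussal and T. Giamarchi, Phys. Rev. B **57**, 11356 (1998).

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[11] T. Haga, *Dimensional reduction in driven disordered systems*, arXiv:1804.11059.

[12] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986). The form used here follows from Theorem 5.4 of S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).

[13] A. A. Fedorenko, P. Le Doussal and K. J. Wiese, EPL **105**, 16002 (2014).
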